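\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bk}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On ground fields of arithmetic hyperbolic reflection groups:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{NikIII} (arXiv:0710.2340), Nikulin placed the ground fields of
all arithmetic hyperbolic reflection groups of dimension at least $3$ in
an explicit finite list, and bounded their degrees by $909$. We give a
short proof of this theorem, with the bound $92$. All the degree
estimates are replaced by one inequality for three non-negative numbers
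with sum $4$. The proof uses no spectral theory, no volume formula and no
machine computation, and it gives the same bound in dimension $2$.
\end{abstract}

\section{Introduction}

We return to the main theorem of Nikulin's paper \cite{NikIII}, which
completed the series begun in \cite{NikI} and \cite{NikII}. The history
of the subject is told in the survey \cite{Bel16}.

The theorem says that in dimensions $n\ge 3$ the ground field of an
arithmetic hyperbolic reflection group lies in one of several finite sets
of fields, each attached to a type of Gram graph, and has degree at most
$909$. Its proof treats the types separately. For most of them it uses a
variant of Fekete's theorem, cyclotomic discriminants and long numerical
searches. For polygons it relies on the work of Long, Maclachlan and Reid
\cite{LMR}, hence on a spectral gap for congruence groups and on Borel's
volume formula.

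Smaller bounds were found later. Nikulin \cite{Nik11} obtained $44$, again
using \cite{LMR}. His results, combined with those of Maclachlan
\cite{Mac} for $n=2$ and of Belolipetsky and Linowitz \cite{BL} for $n=3$,
give $25$ in all dimensions. These proofs also need spectral estimates and
extensive calculation. Fisher and Hurtado \cite{FH} proved boundedness of
the degree without spectral estimates (see also \cite{BH}). They use
instead the arithmetic Margulis lemma of Fr\c{a}czyk, Hurtado and
Raimbault, whose proof rests on Breuillard's height gap theorem.

Here we prove Nikulin's theorem, with his list of fields and with the bound
$92$, assuming only Vinberg's arithmeticity criterion and standard
properties of Coxeter polyhedra. We do not improve the bound $25$.

The argument is as follows. If $x,y,z$ are the off-diagonal Gram entries of
three mirrors, then
$$
a=x^2,\qquad b=y^2+z^2+xyz,\qquad c=4-a-b
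$$
are integers of the ground field, and they are non-negative under every
embedding other than the identity. For non-negative numbers with sum $4$,
$$
|abc(a-1)(b-1)(c-1)|\le 9/16 .
$$
So if this product is non-zero and bounded at the identity embedding,
taking its norm bounds the degree. The dihedral angles do not enter the
estimate, so there is nothing to enumerate. Right-angled polygons are
covered too, which is why \cite{LMR} is no longer needed.

Several ingredients come from earlier work. Taking the norm of an auxiliary
polynomial is a classical device for totally positive integers of small
trace; see Siegel \cite{Sie} and Smyth \cite{Smy}. Our closest predecessor
is \cite{Nik11}, where it is applied to graphs with three vertices, with
polynomials in one variable chosen according to a dihedral angle. The
quantity $b$ occurs in \cite[Sec.~3.2]{NikII}. The principle that a few
nearby mirrors bound the degree also underlies \cite{FH}, and
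Theorem~\ref{triples} can be read as an explicit arithmetic Margulis lemma
for three reflections. The geometry in Section~\ref{sec:fields} is
Nikulin's: we merge his arguments for the different dimensions into one,
and we prove in the Appendix the two facts from \cite{Nik80,Nik81} that
they require. What we add is the symmetric three-variable estimate of
Section~\ref{sec:triples}.

\section{Ground fields in dimensions $n\ge 3$}\label{sec:fields}

We keep Nikulin's conventions. Hyperbolic $n$-space is defined by a form of
signature $(1,n)$. A fundamental chamber $\M$ of a reflection group is given
by inequalities $v\cdot\delta\ge 0$, $\delta\in P(\M)$, with one vector
$\delta$ of square $-2$ for each facet $\M_\delta$. The product of two
distinct vectors of $P(\M)$ is either $2\cos(\pi/m)$ with an integer
$m\ge 2$, or at least $2$. In the {\it Gram graph} they are joined if their
product is non-zero. The edge is {\it ordinary} if the product is less than
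$2$, and {\it broken} if it is greater than $2$. We identify a set of
vectors with its Gram graph and its Gram matrix.

A graph is {\it elliptic} if its matrix is negative definite, and {\it
hyperbolic} if its matrix has a positive eigenvalue. A {\it Lann\'er graph}
is a hyperbolic graph whose proper subsets are all elliptic. A graph has
{\it minimality $14$} if all entries of its matrix are less than $14$.

The {\it ground field} $\bk$ of a hyperbolic graph with matrix $A=(a_{ij})$
is generated by the cyclic products
$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}$. The graph is {\it V-arithmetic} if
the $a_{ij}$ are totally real algebraic integers and $\sigma(A)$ is
negative semidefinite for every embedding $\sigma:\bq(\{a_{ij}\})\to\br$
that is not the identity on $\bk$.

We quote the following standard facts; see \cite{Vin67} and \cite{Vin85}.
\begin{itemize}
\item[(V1)] A reflection group whose chamber has finite volume is
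arithmetic if and only if its Gram graph is V-arithmetic. Its ground field
is then that of the graph, and equals $\bq$ if the chamber is not compact.
\item[(V2)] A compact chamber $\M$ is a simple polyhedron. A subset of
$P(\M)$ is elliptic if and only if the corresponding facets have a common
point. Every minimal non-elliptic subset is a Lann\'er graph.
\end{itemize}
We shall often use the following well-known remark:
\begin{itemize}
\item[(H)] A hyperbolic subset $A'$ of a V-arithmetic graph is
V-arithmetic, with the same ground field.
\end{itemize}
Indeed, an embedding $\sigma$ that fixes the cyclic products of $A'$ fixes
its characteristic polynomial. Then $\sigma(A')$ has a positive eigenvalue,
so $\sigma$ is the identity on $\bk$. Hence these products generate $\bk$.

Next we recall the types of graphs in \cite{NikI,NikII,NikIII}. The type
$\Gamma_2$ consists of the Gram graphs of fundamental polygons of finite
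area, and $\Gamma_{2,k}$ of those with $k$ sides. The types
$\Gamma^{(4)}_1,\dots,\Gamma^{(4)}_5$ together consist of all connected
graphs with four vertices that have a broken edge and become elliptic when
either end of this edge is deleted.

The other eight types are given in the table, with their vertices renamed.
The vertices are $q$, sometimes $q'$, and the $\delta_i$ with $i$ in the
stated index set. Two vertices $\delta_i,\delta_j$ with non-consecutive
indices are joined by a broken edge. All other edges are ordinary and are
listed. The Gram matrix is required to have the stated rank.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
\text{type}&\text{index set}&\text{ordinary edges}&\text{rank}\\ \hline
\Gamma^{(6)}_1&\bz/5\bz&q\delta_0,\ \delta_2\delta_3&4\\
\Gamma^{(6)}_2&\bz/5\bz&q\delta_0&4\\
\Gamma^{(6)}_3&\bz/5\bz&q\delta_0,\ q\delta_2&4\\
\Gamma^{(7)}_1&\bz/5\bz&q\delta_0,\ q'\delta_1&5\\
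\Gamma^{(7)}_2&\bz/5\bz&q\delta_0,\ q'\delta_1,\ q\delta_2&5\\ \hline
\Gamma^{(4)}_6&\{0,2,3\}\subset\bz&q\delta_0,\ \delta_2\delta_3&4\\
\Gamma^{(5)}_1&\{-1,0,2,3\}\subset\bz&q\delta_0,\ q\delta_2&4\\
\Gamma^{(6)}_4&\{-2,-1,0,1,2\}\subset\bz&q\delta_0&4
\end{array}
$$

\begin{definition}\label{lists}
For each type $\Gamma$, let $\F\Gamma(14)$ be the set of ground fields of
the V-arithmetic graphs of this type with minimality $14$. Let $\F T$ and
$\F L^4$ be the sets of ground fields of the V-arithmetic Lann\'er graphs
with three vertices (compact triangles) and with at least four vertices,
respectively. Put
\begin{align*}
\A_6&=\F L^4\cup\F T\cup\F\Gamma_{2,4}(14)\cup
 \bigcup_{i=1}^5\F\Gamma^{(4)}_i(14),\\
\A_4&=\A_6\cup\F\Gamma_{2,5}(14)\cup\bigcup_{i=1}^3\F\Gamma^{(6)}_i(14)\cup
 \bigcup_{i=1}^2\F\Gamma^{(7)}_i(14),\\
\A_3&=\A_4\cup\F\Gamma_2(14)\cup\F\Gamma^{(4)}_6(14)\cup
 \F\Gamma^{(5)}_1(14)\cup\F\Gamma^{(6)}_4(14).
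\end{align*}
\end{definition}

One statement replaces the separate estimates for these sets.

\begin{theorem}\label{triples}
The connected V-arithmetic graphs with three vertices and minimality $14$
have only finitely many ground fields. Each has degree at most $92$.
\end{theorem}

We prove it in Section~\ref{sec:triples}. From it we deduce the main
theorem of \cite{NikIII}, with $92$ in place of $909$.

\begin{theorem}\label{main}
The set $\A_3$ is finite, and its fields have degree at most $92$. The
ground field of an arithmetic hyperbolic reflection group of dimension $n$
lies in $\A_3$ if $n\ge3$, in $\A_4$ if $n\ge4$, and in $\A_6$ if $n\ge6$.
\end{theorem}

\begin{proof}
The two ends of a broken edge span a plane containing a vector of positive
square. Since the signature is $(1,n)$,
\begin{equation}\label{nonorth}
\text{two broken edges are never orthogonal to each other.}
\end{equation}

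{\it Step 1: finiteness and degrees.} A Lann\'er graph is connected. If it
has at least four vertices, each of its edges lies in a connected elliptic
triple, that is, in $A_3$, $B_3$ or $H_3$. Its ground field is then
contained in $\bq(\sqrt2,\sqrt5)$. A non-compact arithmetic polygon has
ground field $\bq$.

Every other graph in Definition~\ref{lists} contains a connected hyperbolic
triple. A compact triangle is one itself. In a compact polygon with
consecutive sides $\delta_0,\delta_1,\delta_2,\delta_3,\dots$, the edges
$\delta_0\delta_2$ and $\delta_1\delta_3$ are broken by (V2), and
\eqref{nonorth} gives a third vertex joined to $\delta_0$ or $\delta_2$. In
$\Gamma^{(4)}_1,\dots,\Gamma^{(4)}_5$, take the broken edge and a vertex
joined to it. In the table, take $q,\delta_0,\delta_2$. The first assertion
now follows from (H) and Theorem~\ref{triples}.

\smallskip
{\it Step 2: a narrow polygon.} Let $\M$ be the chamber of an arithmetic
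reflection group of dimension $n\ge3$ with ground field $\bk$. We may assume
that $\bk\notin\A_6$. The triangle $(2,4,6)$ shows that $\bq\in\F T$, so
$\M$ is compact. By (H), $P(\M)$ contains no Lann\'er graph with more than
two vertices. By (V2), therefore, every non-elliptic subset of $P(\M)$
contains a broken edge.

By Lemma~\ref{narrow}, there is a facet $\M_e$ such that the facets meeting
it, $\M_e$ included, form a graph of minimality $14$. Choose a
two-dimensional face $F$ of $\M_e$ with the least number $k$ of sides (for
$n=3$, $F=\M_e$). By Lemma~\ref{small},
\begin{equation}\label{sides}
k\le5\ \text{ if }n\ge4,\qquad k\le4\ \text{ if }n\ge6.
\end{equation}
Let $Q\subset P(\M)$ correspond to the $n-2$ facets containing $F$. Let
$\delta_i$, $i\in\bz/k\bz$, correspond to the facets cutting out the
consecutive sides of $F$. All these vectors together form a graph of
minimality $14$.

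The sets $Q\cup\{\delta_i,\delta_{i+1}\}$ are elliptic. If the sides $i$ and
$j$ are disjoint, then $Q\cup\{\delta_i,\delta_j\}$ is not elliptic, so the
edge $\delta_i\delta_j$ is broken. Also $k\ge4$, since for $k=3$ the set
$Q\cup\{\delta_0,\delta_1,\delta_2\}$ would be non-elliptic with no broken
edge.

By \eqref{nonorth}, $\{\delta_0,\delta_1,\delta_2,\delta_3\}$ contains a
connected hyperbolic triple. So $[\bk:\bq]\le92$ is already proved, and it
remains only to locate $\bk$ in the list.

\smallskip
{\it Step 3: the type of the graph.} Call the side $i$ {\it oblique} if
$\delta_i$ is joined to some $q_i\in Q$. If no side is oblique, the
$\delta_i$ lie in $Q^\perp$ and form the Gram graph of the polygon $F$. Then
$\bk\in\F\Gamma_{2,k}(14)\subset\F\Gamma_2(14)$ by (H), and we are done by
\eqref{sides}.

Let the side $i$ be oblique, and fix a sign. The connected set
$\{q_i,\delta_i,\delta_{i\pm2}\}$ is a whole component of
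$Q\cup\{\delta_i,\delta_{i\pm1},\delta_{i\pm2}\}$. Otherwise, adding a
neighbouring vertex to it would give a graph of one of the types
$\Gamma^{(4)}_1,\dots,\Gamma^{(4)}_5$, and $\bk$ would lie in $\A_6$. Thus,
for each sign,
\begin{equation}\label{orth}
\{q_i,\delta_i,\delta_{i\pm2}\}\ \perp\
(Q\setminus\{q_i\})\cup\{\delta_{i\pm1}\}.
\end{equation}
In particular $q_i$ is unique, and for oblique sides $i,j$ we have
\begin{equation}\label{rule}
q_j\ne q_i\ \text{ if }j=i\pm1,\qquad q_j=q_i\ \text{ if }j=i\pm2.
\end{equation}
We may assume that the side $0$ is oblique.

If $k=4$, then \eqref{orth} gives
$\{\delta_0,\delta_2\}\perp\{\delta_1,\delta_3\}$, contrary to
\eqref{nonorth}.

Let $k=5$, so that $n\le5$. By \eqref{rule}, the sides $i$, $i+1$, $i+3$
cannot all be oblique. Up to renumbering, the set of oblique sides is
therefore $\{0\}$, $\{0,2\}$, $\{0,1\}$ or $\{0,1,2\}$. By \eqref{orth}, an
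oblique side $i$ forces all the products $\delta_j\cdot\delta_{j+1}$ to
vanish, except possibly $\delta_{i+2}\cdot\delta_{i+3}$. Two oblique sides
force all five to vanish. Hence, in the four cases, the $\delta_j$ and the
$q_i$ form a graph of type
$$
\Gamma^{(6)}_1\text{ or }\Gamma^{(6)}_2,\qquad \Gamma^{(6)}_3,\qquad
\Gamma^{(7)}_1,\qquad \Gamma^{(7)}_2,
$$
respectively. The rank is as in the table, because
$Q\cup\{\delta_0,\delta_1,\delta_2\}$ is a basis of the whole space and, by
\eqref{orth}, the unused vectors of $Q$ are orthogonal to the graph. So
$\bk\in\A_4$.

Let $k\ge6$, so that $n=3$ and $Q=\{q\}$. If neither of the sides $\pm2$ is
oblique, then $q,\delta_{-2},\dots,\delta_2$ form a graph of type
$\Gamma^{(6)}_4$ by \eqref{orth}. Otherwise we may assume that the side $2$
is oblique. Then $q,\delta_{-1},\delta_0,\delta_2,\delta_3$ form a graph of
type $\Gamma^{(5)}_1$, by \eqref{orth} for $i=0$ and $i=2$. In both cases
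$\bk\in\A_3$.
\end{proof}

The proof also shows that the set $\F\Gamma^{(4)}_6(14)$ can be left out of
the list.

\section{V-arithmetic graphs with three vertices and their fields}
\label{sec:triples}

\subsection{A general inequality}

Put $\Phi(a,b,c)=abc(a-1)(b-1)(c-1)$.

\begin{lemma}\label{ineq}
If $a,b,c\ge0$ and $a+b+c=4$, then $|\Phi(a,b,c)|\le9/16$.
\end{lemma}

\begin{proof}
Take a point where $|\Phi|$ is largest. There $a,b,c>0$. We have
$\Phi=f(0)f(1)$ for $f(T)=(T-a)(T-b)(T-c)$. Suppose that $a,b,c$ are
distinct. For small $\varepsilon$ of either sign, $f(T)+\varepsilon T$ has
three positive roots with sum $4$, and passing to these roots changes $\Phi$
by $\varepsilon f(0)\neq0$. This contradicts maximality. So we may assume
that $b=a$ and $c=4-2a$, where $0<a<2$. With $u=a-1$,
$$
|\Phi|=2u^2(1-u)\,a^2\,|3-2a|.
$$
If $a\le3/2$, then
$$
|\Phi|=u^2(1-u^2)\cdot2a(3-2a)\le\frac14\cdot\frac94=\frac9{16}.
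$$
If $a>3/2$, then $a^2(2a-3)=4u^3-(1-u)^2(1+2u)\le4u^3$, so
\[
|\Phi|\le8u^5(1-u)\le\frac{8\cdot5^5}{6^6}<\frac9{16}.\qedhere
\]
\end{proof}

\subsection{Graphs of minimality $14$ and their fields}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{triples}]
Let the graph have ground field $\bk$ of degree $N$ and matrix
$$
A=\begin{pmatrix}-2&x&y\\x&-2&z\\y&z&-2\end{pmatrix}.
$$
The numbers
$$
a=x^2,\qquad b=y^2+z^2+xyz,\qquad c=4-a-b=-\tfrac12\det A
$$
are integers of $\bk$. If $c\ge0$, then $x,y,z\le2$ and all principal minors
of $-A$ are non-negative, so $A$ is not hyperbolic. Hence $c<0$. In
particular, one of $x,y,z$ exceeds $1$, say $x$. Minimality $14$ gives
\begin{equation}\label{size}
1<a<14^2,\qquad a+b<14^4.
\end{equation}
The graph is connected and its non-zero off-diagonal entries are at least
$1$, so $b\ge1$.

Let $\sigma$ be an embedding of $\bk$ other than the identity, extended to
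$\bq(x,y,z)$. Since $\sigma(A)$ is negative semidefinite, we have
$\det\sigma(A)\le0$ and $|\sigma(x)|\le2$. The latter gives
$\sigma(b)\ge(|\sigma(y)|-|\sigma(z)|)^2$. Thus
\begin{equation}\label{pos}
\sigma(a),\ \sigma(b),\ \sigma(c)\ge0\qquad(\sigma\ne\mathrm{id}).
\end{equation}

If $b=1$, then $a=3-c>3$, and we replace the triple $(a,b,c)$ by
$$
\bigl(a,\ (a-2)^2,\ ac\bigr).
$$
Its sum is $a+(a-2)^2+a(3-a)=4$. It still satisfies \eqref{pos}, and it
satisfies \eqref{size} because $a+(a-2)^2<a^2$.

In all cases we now have integers $a,b,c$ of $\bk$ with sum $4$ that satisfy
\eqref{size} and \eqref{pos}, and for which $a>1$, $b>1$, $c<0$. Each of
$b$, $b-1$, $|c|$, $|c-1|$ is less than $a+b$. Therefore
$0<\Phi(a,b,c)<14^{20}$, and Lemma~\ref{ineq} gives
$$
1\le\bigl|N_{\bk/\bq}(\Phi(a,b,c))\bigr|<14^{20}\left(\frac9{16}\right)^{N-1}.
$$
Hence $N-1<10\ln14/\ln(4/3)=91.7\ldots$, that is, $N\le92$.

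Only the identity embedding makes $c$ negative, so $\bk=\bq(c)$. The
algebraic integer $c$ has degree at most $92$, and all its conjugates lie in
$[-14^4,4]$. This leaves finitely many possibilities for its minimal
polynomial, and so for $\bk$.
\end{proof}

\subsection{Arithmetic polygons and their fields}

The following is not needed for Theorem~\ref{main}. Finiteness in dimension
$2$ is due to \cite{LMR}, and the spectral method gives the much better
bound $7$ \cite{Lin}. We include the statement because the same elementary
argument proves it. The choice of sides below is a crude version of the
narrow parts of polygons studied by Nikulin and by Allcock; see \cite{All}.

\begin{proposition}
Arithmetic hyperbolic reflection groups of dimension $2$ have only finitely
many ground fields. Each has degree at most $92$.
\end{proposition}

\begin{proof}
Section~\ref{sec:proof} used minimality only through \eqref{size}. So it is
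enough to find a connected hyperbolic triple satisfying \eqref{size}. We may
assume that the polygon is compact and has $k\ge4$ sides $\delta_i$,
$i\in\bz/k\bz$. In the proof of Lemma~\ref{narrow}, choose the point $p$ so
that the radii $r_i$ of the sides are distinct. Number the sides so that
$\max(r_i,r_{i+1})$ is least for $i=0$, and $r_1<r_0$. Of any two consecutive
sides, one then has radius at least $r_0$. In particular $r_2\ge r_0$, and
\eqref{chain} gives $2<x=\delta_0\cdot\delta_2<14$.

If $k=4$, then by \eqref{nonorth} one of $\delta_1,\delta_3$ completes
$\delta_0,\delta_2$ to a connected triple of minimality $14$. If $k\ge5$,
put $j=-1$ when $r_{-1}\ge r_0$, and $j=-2$ otherwise. Then $r_j\ge r_0$.
The side $j$ is not adjacent to both of the sides $0$ and $2$, so
$\{\delta_j,\delta_0,\delta_2\}$ is connected. By \eqref{chain},
$y=\delta_j\cdot\delta_0<14$ and $z=\delta_j\cdot\delta_2<62$. Hence
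$a+b<2\cdot14^2+62^2+14^2\cdot62<14^4$.
\end{proof}

\section{Appendix: Two facts about convex polyhedra}

Both facts are Nikulin's: see \cite[Lemma~3.2.1]{Nik80} for the first and
\cite[Theorem~3.2.1]{Nik81} for a general form of the second. We give proofs
so that Theorem~\ref{main} does not depend on these papers.

\begin{lemma}\label{narrow}
A compact chamber $\M$ has a facet $\M_e$ such that $\delta\cdot\delta'<14$
whenever both $\M_\delta$ and $\M_{\delta'}$ meet $\M_e$.
\end{lemma}

\begin{proof}
Fix a vector $p$ with $p^2=1$ representing an interior point of $\M$. The
space $p^\perp$ is Euclidean, with $|w|^2=-w^2$. To $\delta\in P(\M)$ assign
the point $w_\delta=\delta/(p\cdot\delta)-p$ of $p^\perp$ and the {\it
radius} $r_\delta=\sqrt2/(p\cdot\delta)>0$. Then
\begin{equation}\label{dist}
|w_\delta-w_{\delta'}|^2=
r_\delta^2+r_{\delta'}^2+(\delta\cdot\delta')\,r_\delta r_{\delta'}.
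\end{equation}
If $\M_\delta$ and $\M_{\delta'}$ meet, then $\delta\cdot\delta'<2$, so
$|w_\delta-w_{\delta'}|<r_\delta+r_{\delta'}$.

Suppose that $r_\delta,r_{\delta'}\ge r$, and that $\M_\delta$ and
$\M_{\delta'}$ are the ends of a chain of facets, each meeting the next,
whose $m$ intermediate members have radii at most $r$. The triangle
inequality gives $|w_\delta-w_{\delta'}|<r_\delta+r_{\delta'}+2mr$. By
\eqref{dist},
\begin{equation}\label{chain}
\delta\cdot\delta'<2+4m\left(\frac r{r_\delta}+\frac r{r_{\delta'}}\right)
+\frac{4m^2r^2}{r_\delta r_{\delta'}}\le2+8m+4m^2.
\end{equation}
Choose $e$ with the least radius, and take $r=r_e$ and $m=1$.
\end{proof}

\begin{lemma}\label{small}
A compact simple polyhedron of dimension $d\ge3$ has a two-dimensional face
with at most five sides. If $d\ge5$, it has one with at most four sides.
\end{lemma}

\begin{proof}
Passing to a face, we may assume that $d=3$ or $d=5$, respectively. Let $f_0$
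and $f_2$ be the numbers of vertices and of two-dimensional faces. Any two
edges at a vertex span one such face, so the average number of sides is
$\binom d2f_0/f_2$.

We use the standard count by a linear function that separates the vertices
(in the Klein model). A vertex with $i$ ascending edges is the lowest or the
highest vertex of exactly $\binom i2+\binom{d-i}2$ two-dimensional faces.
This number is at least $1$ for $d=3$ and at least $4$ for $d=5$, with strict
inequality at the lowest vertex of the polyhedron. Summing over the vertices
gives $2f_2>f_0$ for $d=3$ and $2f_2>4f_0$ for $d=5$. So the average is less
than $6$ in the first case and less than $5$ in the second.
\end{proof}

\end{document}
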